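\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{abstract}
We give a direct proof that the nilmanifolds of Fern\'andez, Ivanov, Ugarte
and Villacampa are compact supersymmetric solutions of the heterotic equations
of motion in dimensions seven and eight. The anomaly cancellation and the
Einstein equation are obtained as the exterior product and the contraction of
one tensor identity. We also give a short proof of their quadratic criterion
for the equations of motion. It works in every dimension, and it reads
necessity and sufficiency from the same spinor equation.
\end{abstract}

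\title[Heterotic solutions in dimensions 7 and 8]
{A direct approach to compact supersymmetric heterotic solutions in
dimensions 7 and 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

A heterotic background of the form $\mathbb R^{1,9-d}\times M^d$ is specified
by four fields on the spin manifold $M^d$: a Riemannian metric $g$, a
three-form $H$ (the flux), a function $\phi$ (the dilaton), and a metric
connection $A$, with curvature $F^A$, on a real vector bundle. The flux is the
torsion of the metric connection
\[
\nabla^+=\nabla^g+\tfrac12H ,
\]
where $\nabla^g$ denotes the Levi-Civita connection.

Anomaly cancellation relates $H$ to $A$ and to an auxiliary connection
$\nabla$ on $TM$, with curvature $R$, by
\begin{equation}\label{ac}
dH=\frac{\alpha'}4\Big(Tr(R\wedge R)-Tr(F^A\wedge F^A)\Big),
\qquad \alpha'>0 .
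\end{equation}
Supersymmetry asks for a non-zero spinor $\epsilon$ solving the gravitino,
dilatino and gaugino equations \cite{Str}
\begin{equation}\label{susy}
\nabla^+\epsilon=0,\qquad \big(d\phi-\tfrac12H\big)\cdot\epsilon=0,\qquad
F^A\cdot\epsilon=0 .
\end{equation}
Any connection whose curvature two-forms annihilate $\epsilon$ is called an
\emph{instanton}. The equations of motion, of which the first is the Einstein
equation, are
\begin{equation}\label{mot}
\begin{gathered}
Ric^g_{mn}-\frac14H_{mjk}H_{njk}+2\nabla^g_m\nabla^g_n\phi
-\frac{\alpha'}4\Big[F^A_{mjpq}F^A_{njpq}-R_{mjpq}R_{njpq}\Big]=0,\\
\nabla^g_j(e^{-2\phi}H_{jmn})=0,\qquad \nabla^+_j(e^{-2\phi}F^A_{jn})=0 .
\end{gathered}
\end{equation}

Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV} found compact solutions
of \eqref{ac}, \eqref{susy} and \eqref{mot} in dimensions 7 and 8, with
$H\neq0$, $F^A\neq0$, constant dilaton and $\nabla=\nabla^+$. Their argument
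has two parts. The first is a general criterion: given \eqref{ac} and
\eqref{susy}, the Einstein equation is equivalent to a quadratic identity for
$R$. It rests on the torsion formulas for $G_2$ and $Spin(7)$ structures
\cite{FI,FI1,I1}. The second part computes the torsion, the curvature matrices,
the Pontrjagin forms and $\nabla^+H$ on each nilmanifold, and then applies the
criterion. The $G_2$ equations on two-step nilmanifolds have since been studied
systematically in \cite{CBM,MRV}.

The criterion has also been revisited. Ivanov \cite{I2} showed that the
quadratic identity forces $R$ to be an instanton. He takes its trace and
decomposes the two-forms under the structure group, one dimension at a time.
Spinorial derivations of the equations of motion go back to
\cite[Appendix]{GMPW}, where the equation for $H$ is an input, and to
\cite[Corollary~3.2]{FI}; see also \cite[Section~2.2]{GLP} and
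\cite[Appendix~C]{FGP}. Martelli and Sparks \cite[Appendix~A]{MS} obtain the
necessity of the instanton condition from a second integrability identity
together with the field equation of the dilaton. Proofs of sufficiency by
generalized geometry are given in \cite{GF,SGLS,SSV}.

Our aim is to prove both the existence theorems and the criterion of
\cite{FIUV} by shorter arguments, which are independent of each other.

The existence theorems are Theorems~\ref{th7} and~\ref{th8}, and they cover the
full range of parameters of \cite{FIUV}. The connections $\nabla^+$ and $A$
belong to one family, whose curvature is computed once. This gives the identity
\eqref{master} in $\Lambda^2\otimes\Lambda^2$. Its exterior product is the
anomaly cancellation, and its contraction decides the Einstein equation. No
integrability theorem is used, and we compute no Hodge dual, no Levi-Civita
connection form and no covariant derivative of $H$. Fluxes of the shape
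$\eta\wedge d\eta$ on torus bundles come from \cite{GMW,GP}, and the form that
$\nabla^+$ takes on Heisenberg groups is familiar from naturally reductive
geometry \cite{AFF}.

The criterion is Theorem~\ref{crit}, which includes the converse proved in
\cite{I2}. The integrability computation in Lemma~\ref{key} and the commutator
argument for the gauge field are known \cite{FI,GMPW,GLP,FGP}, and we reprove
them here. The idea of taking a trace is from \cite{I2}. The saving comes from
taking that trace on the spinor equation itself, where it is visibly a sum of
squares. This removes the second integrability identity and the dilaton
equation used in \cite{MS}, as well as the torsion formulas and the case
analysis of \cite{FIUV,I2}. The equation for $H$ needs no separate proof.

We do not revisit the further examples in \cite{FIUV} that solve only part of
the system.

\medskip
\noindent{\bf Conventions.}
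We identify an orthonormal frame $\{e_i\}$ with its dual $\{e^i\}$, write
$e^{ij}=e^i\wedge e^j$ and so on, and sum over repeated indices. The connection
forms, curvature and curvature two-forms of a connection are
\[
\sigma_{pq}=g(\nabla e_p,e_q),\qquad R_{mjpq}=g(R(e_m,e_j)e_p,e_q),\qquad
\Omega_{pq}=\tfrac12R_{mjpq}e^{mj},
\]
so that $\Omega=d\sigma-\sigma\wedge\sigma$. We put $Ric_{mn}=R_{mjjn}$ and
$Tr(R\wedge R)=\Omega_{pq}\wedge\Omega_{pq}$, and likewise for $A$. Thus, as in
\cite{I2}, the same sum over all pairs $(p,q)$ occurs in \eqref{ac} and in
\eqref{mot}. A two-form $\beta$ is identified with the skew-symmetric matrix
$(\beta_{pq})$, and matrices carry the inner product with norm
$\|B\|^2=B_{pq}B_{pq}$.

\section{General properties of spinors and torsion connections}

We collect the standard facts used in the two proofs.

\medskip
\noindent{\bf Clifford multiplication.}
We use complex spinors and the gamma-matrix convention $X\cdot X=|X|^2$. For a
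vector $X$ and a form $\omega$ we then have
\begin{equation}\label{cl}
X\cdot\omega=X\wedge\omega+X\ip\omega ,
\end{equation}
and a metric connection acts on spinors as $d-\frac14\sigma_{kl}\,e^{kl}\cdot$.
(With the opposite Clifford relation the dilatino equation would read
$(d\phi+\frac12H)\cdot\epsilon=0$.)

Let $\langle\,,\rangle$ be the real part of a Hermitian product for which
vectors act symmetrically. Two-forms then act skew-symmetrically. A unit spinor
$\epsilon$ defines the four-form
$\Psi_{ijkl}=\langle e^{ijkl}\cdot\epsilon,\epsilon\rangle$. For a one-form
$\xi$ and a three-form $\omega$, moving $e_n$ to the left and using \eqref{cl}
gives
\begin{equation}\label{pair}
\langle(\xi+\omega)\cdot\epsilon,\;e_n\cdot\epsilon\rangle
=\xi_n+\tfrac16\,\omega_{jkl}\Psi_{njkl}.
\end{equation}
In particular, no non-zero one-form annihilates $\epsilon$.

\medskip
\noindent{\bf $G_2$ and $Spin(7)$ structures.}
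On $\mathbb R^7$, and on $\mathbb R^8=\mathbb Re_0\oplus\mathbb R^7$, consider
\begin{gather*}
\Theta=(e^{12}+e^{34}+e^{56})\wedge e^7
+\mathrm{Re}\,(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6),\\
\Phi=e^0\wedge\Theta+*_7\Theta .
\end{gather*}
Their stabilizers are $G_2$ and $Spin(7)$. Each of these groups is also the
stabilizer of a real unit spinor $\epsilon$, chiral if $d=8$, and every such
spinor arises in this way from a suitable frame. The two-forms annihilating
$\epsilon$ make up $\mathfrak g_2$, respectively $\mathfrak{spin}(7)$, and
$\Psi=-*_7\Theta$, respectively $\Psi=-\Phi$; see \cite[Chapter~IV]{LM} and
\cite{GMW}. Both forms are invariant under the group $SU(3)$ acting on
$e^1,\dots,e^6$. Hence
\begin{equation}\label{su3}
\beta\cdot\epsilon=0\qquad\text{for all }\beta\in\mathfrak{su}(3),
\end{equation}
where $\mathfrak{su}(3)$ consists of the real $(1,1)$-forms orthogonal to
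$e^{12}+e^{34}+e^{56}$. For instance, $(e^{12}-e^{34})\cdot\epsilon=0$ gives
$\Psi_{1234}=-1$, which confirms the sign of $\Psi$.

\medskip
\noindent{\bf The connection $\nabla^+$.}
Expanding the curvature of $\nabla^g+\frac12H$ gives
\begin{equation}\label{curv}
R^+_{mjkl}=R^g_{mjkl}+\tfrac12\big(\nabla^g_mH_{jkl}-\nabla^g_jH_{mkl}\big)
+\tfrac14\big(H_{jks}H_{msl}-H_{mks}H_{jsl}\big).
\end{equation}
Contracting $j$ with $k$ we get
$Ric^+_{mn}=Ric^g_{mn}-\frac14H_{mjk}H_{njk}+\frac12\nabla^g_jH_{jmn}$. We also
have
$\nabla^+_md\phi_n=\nabla^g_m\nabla^g_n\phi-\frac12d\phi_jH_{jmn}$.
Consider the tensor
\begin{equation}\label{E}
\E_{mn}=Ric^+_{mn}+2\nabla^+_md\phi_n
+\frac{\alpha'}4\Big[R_{mjpq}R_{njpq}-F^A_{mjpq}F^A_{njpq}\Big].
\end{equation}
By these two formulas, its symmetric part is the left side of the Einstein
equation and its skew-symmetric part is
$\frac12e^{2\phi}\nabla^g_j(e^{-2\phi}H_{jmn})$. So \emph{the first two
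equations of motion together say that $\E=0$}.

\section{Supersymmetry and the quadratic criterion}

In this section $M$ is connected, of any dimension, and \eqref{ac} and
\eqref{susy} hold. The parallel spinor $\epsilon$ has constant length, which we
take to be one. For Clifford fields $u,v$ we write $u\equiv v$ if
$u\cdot\epsilon=v\cdot\epsilon$. If $u\equiv0$, then $w\cdot u\equiv0$ for
every $w$, and $\nabla^+_Xu\equiv0$ because $\epsilon$ is parallel. For the
same reason the two-forms $R^+(e_m,e_j)=\frac12R^+_{mjkl}e^{kl}$ satisfy
$R^+(e_m,e_j)\equiv0$.

\begin{lemma}\label{key}
For each $m$ we have
\begin{equation}\label{keyeq}
\E_{mn}\,e^n\cdot\epsilon
=-\frac{\alpha'}4\,(e_m\ip\Omega_{pq})\cdot\Omega_{pq}\cdot\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Take the cyclic sum $\mathfrak S$ of \eqref{curv} over $j,k,l$. The term $R^g$
drops out by the first Bianchi identity. The derivative terms give
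$\nabla^g_mH_{jkl}+\frac12dH_{mjkl}$. Since
$-H_{mks}H_{jsl}=H_{ljs}H_{msk}$, the quadratic terms give
$\frac12\mathfrak S\,H_{jks}H_{msl}=\nabla^+_mH_{jkl}-\nabla^g_mH_{jkl}$. Thus
\begin{equation}\label{cyc}
\mathfrak S\,R^+_{mjkl}=\nabla^+_mH_{jkl}+\tfrac12dH_{mjkl}.
\end{equation}
By \eqref{cl}, \eqref{cyc} and the derivative of the dilatino equation,
\begin{equation}\label{int}
\begin{aligned}
0\equiv e_j\cdot R^+(e_m,e_j)
&=Ric^+_{mn}e^n+\nabla^+_mH+\tfrac12\,e_m\ip dH\\
&\equiv\big(Ric^+_{mn}+2\nabla^+_md\phi_n\big)e^n+\tfrac12\,e_m\ip dH .
\end{aligned}
\end{equation}
For any two-form $\beta$, \eqref{cl} also gives
\begin{equation}\label{sq}
\tfrac12\,e_m\ip(\beta\wedge\beta)=(e_m\ip\beta)\wedge\beta
=(e_m\ip\beta)\cdot\beta+\beta_{mj}\beta_{nj}\,e^n .
\end{equation}
Insert \eqref{ac} in \eqref{int} and apply \eqref{sq} to each $\Omega_{pq}$ and
each $\Omega^A_{pq}$. The one-forms add up to $\E_{mn}e^n$, and the products
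$(e_m\ip\Omega^A_{pq})\cdot\Omega^A_{pq}$ annihilate $\epsilon$ by the gaugino
equation. What remains is \eqref{keyeq}.
\end{proof}

\begin{thrm}\label{crit}
For a solution of the Killing spinor equations \eqref{susy} and the anomaly
cancellation \eqref{ac}, the following conditions are equivalent:
\begin{enumerate}
\item[i)] the Einstein equation holds;
\item[ii)] the curvature $R$ satisfies
\begin{equation}\label{quad}
\frac16\Big[R_{mjpq}R_{klpq}+R_{mkpq}R_{ljpq}+R_{mlpq}R_{jkpq}\Big]\Psi_{njkl}
=R_{mjpq}R_{njpq};
\end{equation}
\item[iii)] $\nabla$ is an instanton.
\end{enumerate}
When they hold, all the equations of motion \eqref{mot} are satisfied. In
dimensions 7 and 8 this applies with $\Psi=-*_7\Theta$ and $\Psi=-\Phi$,
respectively.
\end{thrm}

\begin{proof}
Pair \eqref{keyeq} with $e_n\cdot\epsilon$. By \eqref{sq} and \eqref{pair},
$\E_{mn}$ is $\alpha'/4$ times the right side of \eqref{quad} minus its left
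side. So ii) is equivalent to $\E=0$, and it implies i).

Pair \eqref{keyeq} with $e_m\cdot\epsilon$ and sum over $m$. Since
$e_m\cdot(e_m\ip\beta)=2\beta$ for every two-form $\beta$, and two-forms act
skew-symmetrically, we get
\[
\E_{mm}=-\frac{\alpha'}2\langle\Omega_{pq}\cdot\Omega_{pq}\cdot\epsilon,
\epsilon\rangle=\frac{\alpha'}2\sum_{p,q}|\Omega_{pq}\cdot\epsilon|^2 .
\]
The trace of $\E$ depends only on its symmetric part, so i) implies iii).
Finally, iii) and \eqref{keyeq} give $\E=0$, which is ii).

It remains to check the last equation in \eqref{mot}. Write $F=F^A$, couple
$\nabla^+$ to $A$, and put $K=(e_s\ip H)\wedge(e_s\ip F)$. Since $\nabla^+$ has
torsion $H$, the Bianchi identity for $A$ reads $e^j\wedge\nabla^+_jF=-K$. The
Clifford commutator with a two-form $F$ is the derivation of the exterior
algebra determined by $[X,F]=2X\ip F$, so $[H,F]=2K$. Therefore
\[
e_j\cdot\nabla^+_jF-\big[d\phi-\tfrac12H,\,F\big]
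=e_j\ip\nabla^+_jF-2\,d\phi\ip F .
\]
The left side annihilates $\epsilon$ by \eqref{susy}. The right side is the
one-form $e^{2\phi}\nabla^+_j(e^{-2\phi}F_{jn})e^n$, which must then vanish.
\end{proof}

\begin{rmrk}
In \cite[Theorem~4.1]{FIUV} (arXiv version) the identity \eqref{quad} is
printed with $\Psi_{jkln}=-\Psi_{njkl}$. This is a sign misprint: no non-flat
instanton would satisfy that identity, contrary to the last assertion of the
same theorem. The sign in \eqref{quad} agrees with \cite{I2}.
\end{rmrk}

\begin{cor}[\cite{FIUV}]
If $\nabla=\nabla^+$ and $\nabla^+H=0$, then \eqref{ac} and \eqref{susy} imply
\eqref{mot}.
\end{cor}

\begin{proof}
By \eqref{cyc}, the tensor $R^+-\frac16dH$ has zero cyclic sum. It is skew in
each pair of indices, so it is symmetric under exchange of the pairs, and then
so is $R^+$. Hence $\Omega^+_{pq}=R^+(e_p,e_q)\equiv0$.
\end{proof}

\section{The nilmanifold setup}

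Nothing from the previous section is used here. Let
$\beta,\gamma\in\mathfrak{su}(3)$ be orthogonal, and let $G$ be the simply
connected nilpotent Lie group with left invariant coframe $e^0,\dots,e^7$ and
structure equations
\begin{equation}\label{str}
de^1=\dots=de^6=0,\qquad de^7=\beta,\qquad de^0=\gamma .
\end{equation}
In dimension 7 we omit $e^0$, and we set $\gamma$ and the matrix $C$ below
equal to zero. We declare the coframe orthonormal, let $\epsilon$ be the
constant spinor corresponding to $\Theta$ or $\Phi$, take $\phi$ constant, and
put
\begin{equation}\label{flux}
H=e^m\wedge de^m=e^7\wedge\beta+e^0\wedge\gamma .
\end{equation}
For constant skew-symmetric matrices $B,C$, let $A_{B,C}$ be the connection on
the trivial bundle with connection matrix $\sigma=e^7B+e^0C$. Its curvature is
\begin{equation}\label{Om}
\Omega=\beta\,B+\gamma\,C+e^{07}\,[B,C].
\end{equation}
All these data are left invariant, so they descend to any quotient
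$\Gamma\backslash G$ by a lattice, with the spin structure given by the frame.

\begin{lemma}\label{plus}
In the frame $\{e_i\}$ we have $\nabla^+=A_{\beta,\gamma}$.
\end{lemma}

\begin{proof}
The metric connection $D=A_{\beta,\gamma}$ satisfies
$g(D_{e_j}e_k,e_l)=(de^j)_{kl}$. As $e^l([e_j,e_k])=-(de^l)_{jk}$, its torsion
has components
\[
(de^j)_{kl}-(de^k)_{jl}+(de^l)_{jk}=H_{jkl}.
\]
A metric connection is determined by its torsion.
\end{proof}

\begin{prop}\label{general}
Let $B,C$ be orthogonal and commuting, and suppose that
\begin{equation}\label{norms}
\|\beta\|^2-\|B\|^2=\frac4{\alpha'},\qquad\text{and}\qquad
\|\gamma\|^2-\|C\|^2=\frac4{\alpha'}\quad\text{if }\gamma\neq0 .
\end{equation}
Then the data above, with $A=A_{B,C}$ and $\nabla=\nabla^+$, solve \eqref{ac},
\eqref{susy} and the last two equations in \eqref{mot}. They solve the Einstein
equation if and only if $[\beta,\gamma]=0$.
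\end{prop}

\begin{proof}
By \eqref{su3}, $\beta$ and $\gamma$ annihilate $\epsilon$. This gives the
gravitino equation by Lemma~\ref{plus}, the dilatino equation because
$H=e^7\cdot\beta+e^0\cdot\gamma$, and the gaugino equation because
$\Omega^A=\beta B+\gamma C$.

The commutator of two skew-symmetric matrices is orthogonal to both. So the
three matrices in \eqref{Om} are mutually orthogonal, for $A$ and for
$\nabla^+$ alike. With $t=\frac{\alpha'}4\|[\beta,\gamma]\|^2$, the conditions
\eqref{norms} give
\begin{equation}\label{master}
\frac{\alpha'}4\Big(\Omega^+_{pq}\otimes\Omega^+_{pq}
-\Omega^A_{pq}\otimes\Omega^A_{pq}\Big)
=\beta\otimes\beta+\gamma\otimes\gamma+t\,e^{07}\otimes e^{07}.
\end{equation}

Replace $\otimes$ by $\wedge$ in \eqref{master}. The right side becomes
$\beta\wedge\beta+\gamma\wedge\gamma=dH$, which proves \eqref{ac}.

Now contract \eqref{master} instead, in the second index of each factor. The
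left side becomes the last term of \eqref{E}, and the right side becomes
\[
\beta_{mj}\beta_{nj}+\gamma_{mj}\gamma_{nj}
+t\,(e^0\otimes e^0+e^7\otimes e^7)_{mn}.
\]
On the other hand, \eqref{Om} and Lemma~\ref{plus} give
$Ric^+_{mn}=\beta_{mj}\beta_{jn}+\gamma_{mj}\gamma_{jn}$; the commutator does
not contribute, since it involves only the indices $1,\dots,6$. Adding, we
obtain
\[
\E=t\,(e^0\otimes e^0+e^7\otimes e^7).
\]
This tensor is symmetric, so the equation for $H$ holds. The Einstein equation
holds exactly when $t=0$.

Finally, each term of $e_j\ip\nabla^+_jF^A$ is zero. For $1\le j\le6$ both
connection matrices vanish on $e_j$, and $F^A$ has constant components. For
$j=0,7$ the field $e_j$ is $\nabla^+$-parallel and $e_j\ip F^A=0$.
\end{proof}

For real numbers $a,b,c$ we now choose the orthogonal elements of
$\mathfrak{su}(3)$
\begin{equation}\label{choice}
\beta=a\,e^{12}+b\,e^{34}-(a+b)\,e^{56},\qquad \gamma=c\,\kappa,\qquad
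\kappa=e^{13}+e^{24}+e^{14}-e^{23}.
\end{equation}
Their norms are $\|\beta\|^2=4(a^2+ab+b^2)$ and $\|\gamma\|^2=8c^2$. The metric
is $g=\sum_i(e^i)^2$, where in global coordinates $e^i=dx^i$ for $1\le i\le6$
and
\begin{gather*}
e^7=dx^7+a\,x^1dx^2+b\,x^3dx^4-(a+b)\,x^5dx^6,\\
e^0=dx^0+c\,x^1(dx^3+dx^4)+c\,x^2(dx^4-dx^3).
\end{gather*}

Compact quotients exist for all $a,b,c$. Indeed, rescale the pairs $(e^1,e^2)$,
$(e^3,e^4)$, $(e^5,e^6)$ so that the coefficients of $\beta$ become $0$ or
$\pm1$. Every monomial of $\kappa$ has one factor in the first pair and one in
the second. Hence $\gamma$ changes only by an overall constant, and rescaling
$e^0$ makes its coefficients $0$ or $\pm1$ as well. By Malcev's theorem
\cite{Mal}, a simply connected nilpotent Lie group whose Lie algebra has a
basis with rational structure constants contains a cocompact lattice $\Gamma$.

\subsection{Solutions in dimension 7}

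For $ab(a+b)\neq0$ the group $G$ is the seven-dimensional Heisenberg group. The
manifold $N(3,1)$ of \cite{FIUV} is its quotient by the lattice of integer
matrices.

\begin{thrm}\label{th7}
Let $ab(a+b)\neq0$ and $0<\lambda^2+\mu^2+\tau^2<2(a^2+ab+b^2)$. Put
\[
B=\lambda\,e^{12}+\mu\,e^{34}+\tau\,e^{56},\qquad
\alpha'=\frac2{2(a^2+ab+b^2)-\lambda^2-\mu^2-\tau^2}>0 .
\]
Then $N(3,1)$, with the $G_2$ structure $\Theta$, the non-zero flux
$H=e^7\wedge\beta$, a constant dilaton, $\nabla=\nabla^+$ and the non-flat
instanton $A_{B,0}$, is a compact solution of \eqref{ac}, \eqref{susy} and
\eqref{mot}. The same holds in dimension 8 for $N(3,1)\times S^1$ with the
$Spin(7)$ structure $\Phi$.
\end{thrm}

\begin{proof}
We have $\|B\|^2=2(\lambda^2+\mu^2+\tau^2)$, so \eqref{norms} holds, and
$\Omega^A=\beta B\neq0$. Apply Proposition~\ref{general} with $\gamma=0$ and
$C=0$, in dimension 7 or 8.
\end{proof}

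\subsection{Solutions in dimension 8}

Let $M^8=\Gamma\backslash G$ be a compact quotient defined by \eqref{str} and
\eqref{choice}, and put $\beta_0=e^{12}+e^{34}-2e^{56}$.

\begin{thrm}\label{th8}
Let $(\lambda,\mu)\neq(0,0)$ satisfy
\begin{equation}\label{par}
3\lambda^2<a^2+ab+b^2,\qquad 3\lambda^2-2\mu^2=a^2+ab+b^2-2c^2,
\end{equation}
and put $\alpha'=(a^2+ab+b^2-3\lambda^2)^{-1}>0$. Then $M^8$, with the
$Spin(7)$ structure $\Phi$, the non-zero flux \eqref{flux}, a constant dilaton,
$\nabla=\nabla^+$ and the non-flat instanton $A_{\lambda\beta_0,\,\mu\kappa}$,
is a compact solution of \eqref{ac} and \eqref{susy}. It solves the equations
of motion \eqref{mot} if and only if $a=b$.
\end{thrm}

\begin{proof}
The matrix $\kappa$ lies in the algebra $\mathfrak{su}(2)$ acting on
$e^1,\dots,e^4$, where $\beta_0$ is the complex structure. So
$B=\lambda\beta_0$ and $C=\mu\kappa$ commute, and they are orthogonal. Since
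$\|B\|^2=12\lambda^2$ and $\|C\|^2=8\mu^2$, the conditions \eqref{par} give
$\|\beta\|^2-\|B\|^2=\|\gamma\|^2-\|C\|^2=4/\alpha'>0$. Thus
Proposition~\ref{general} applies. Moreover $\beta$ and $\gamma$ are non-zero,
so $H\neq0$ and $\Omega^A\neq0$. Finally,
\[
\beta=\tfrac{a+b}2\,\beta_0+\tfrac{a-b}2\,(e^{12}-e^{34}),\qquad
[\beta,\gamma]=\tfrac{c(a-b)}2\,[e^{12}-e^{34},\kappa].
\]
Non-zero orthogonal elements of $\mathfrak{su}(2)$ do not commute, and
$c\neq0$. Hence $[\beta,\gamma]=0$ exactly when $a=b$.
\end{proof}

For example, $a=b=c=1$, $\lambda^2=\frac13$ and $\mu=0$ satisfy \eqref{par}.

\begin{rmrk}
The metrics, fluxes and instantons in Theorems~\ref{th7} and~\ref{th8} are
those of \cite[Section~5]{FIUV}, up to the signs of $\lambda,\mu,\tau$. In
dimension 8 the coframe is numbered there from 1 to 8. The Pontrjagin forms in
those examples are summed over $p<q$ only, so the values of $\alpha'$ given
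there are twice the ones above.
\end{rmrk}

\end{document}
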